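# A short proof of the Neumann–Wahl theorem on splice quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann and Wahl proved that splice diagram equations define an isolated complete intersection surface singularity. They also proved that equivariant equations give the universal abelian cover of a singularity with prescribed resolution graph. We give a short, self-contained proof of both theorems. Each edge of the graph determines monomial coordinates in which the equations are linear along the corresponding exceptional curve, and the whole resolution is read off from these charts.

## 1. Introduction

### The theorems

In a tree, a *leaf* is a vertex of valence 1 and a *node* is a vertex of valence at least 3. The *branches* at a vertex $p$ are the components of its complement. The path from $p$ to $q$ is $[p,q]$.

A *splice diagram* is a finite tree $\Delta$ with at least one node and no vertex of valence 2, with a positive integer weight on each edge at each node. For a node $p$ and a vertex $q$, let $\ell_{pq}$ be the product of the weights adjacent to, but not on, $[p,q]$. Thus $\ell_{pp}$ is the product of the weights at $p$. As in [NW], edge determinants are assumed positive. Equivalently, $\ell_{pq}^2<\ell_{pp}\ell_{qq}$ for adjacent nodes $p,q$.

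Number the leaves $1,\dots,t$ and give the variable $z_j$ the *$p$-weight* $\ell_{pj}$. For each node $p$ and neighbour $c$, choose an *admissible monomial* $M_{pc}$. This is a monomial of $p$-weight $\ell_{pp}$ in the variables of the branch at $p$ containing $c$. The *semigroup condition* says that such monomials exist. *Splice diagram equations* are

$$\sum_c a_{pic}M_{pc}+H_{pi}=0,\qquad p\text{ a node},\quad 1\le i\le \operatorname{valence}(p)-2. \tag{1}$$

For each $p$, all maximal minors of $(a_{pic})$ must be nonzero. Each $H_{pi}$ is a convergent power series whose monomials have $p$-weight greater than $\ell_{pp}$.

Let $(X,0)\subset\mathbb C^t$ be the germ defined by (1). The $p$-weight of a function on $X$ is the largest $k$ for which it is represented by a series with all monomials of $p$-weight at least $k$.

**Theorem A** ([NW, Theorem 2.6]).

1. *$X$ is a two-dimensional complete intersection, smooth outside $0$, and hence normal.*
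2. *For each node $v$, the associated graded ring of the $v$-weight filtration is a reduced complete intersection, defined by the $v$-leading forms of (1).*

Now let $\Gamma$ be a negative definite weighted tree with vertex set $V$, vertex weights $-b_p$, and leaves $w_1,\dots,w_t$, where $t\ge2$. Let $Q$ be minus its intersection matrix, and put $d=\det Q$. The *discriminant group*

$$D=Q^{-1}\mathbb Z^V/\mathbb Z^V$$

has order $d$. The class of $a=(a_p)$ acts on $\mathbb C^t$ by multiplying the $j$-th coordinate by $\exp(2\pi\sqrt{-1}\,a_{w_j})$.

The splice diagram of $\Gamma$ is obtained by suppressing the vertices of valence 2. The weight of an edge at a node is the determinant of $Q$ restricted to the corresponding branch. *Splice diagram equations for $\Gamma$* are equations (1) such that, for each node $p$, all the $M_{pc}$ and all monomials of the $H_{pi}$ transform by one character of $D$. The *semigroup and congruence conditions* say that such equations exist. (If $\Gamma$ has no node, there are no equations.)

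**Theorem B** ([NW, Theorem 7.2]). *Let $X$ be defined by splice diagram equations for $\Gamma$, and let $Y=X/D$.*

1. *$X$ is an isolated complete intersection singularity.*
2. *$D$ acts freely on $X\setminus0$.*
3. *$Y$ is a normal surface singularity. It has a good resolution with rational exceptional curves $E_p$ and weighted dual graph $\Gamma$.*
4. *$X\to Y$ is the universal abelian cover.*
5. *For each node $v$, the $v$-weight of a function on $Y$ is $d$ times its order of vanishing along $E_v$.*
6. *The image of $X\cap\{z_j=0\}$ in $Y$ is an irreducible curve. Its proper transform is smooth and meets the exceptional divisor transversally, at one point of $E_{w_j}$. The function $z_j^d$ vanishes on it to order $d$.*

### Earlier proofs

The quasi-homogeneous case is due to Neumann [N]. Neumann and Wahl [NW] prove both theorems by induction on the number of nodes. They make a weighted blow-up at an extremal node and recognise splice equations for a smaller, reweighted diagram. They then lift generators of $D$ to the blow-up, identify a stabiliser with a smaller discriminant group, and resolve the remaining cyclic quotient singularities.

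Okuma [O] proves a version of A(1), together with equisingularity, by a similar induction. Cueto, Popescu-Pampu and Stepanov [CPS] give a tropical proof of A(1). Using successive stellar subdivisions of a simplex, they show that the local tropicalization of $X$ is the cone over $\Delta$. They deduce that the equations are Newton non-degenerate, so that a toric morphism resolves $X$. I know of no proof of Theorem B other than the original one.

### What is new

The contribution is the proof, which rests on two observations.

* **Lemma 4.** A sequence in $X$ tending to $0$ either selects a vertex of the tree or makes every inner vertex point to a neighbour. Following the pointers finds an edge along which a subsequence converges. This replaces the computation of the tropicalization.
* **Lemma 5.** For each edge, $t-2$ ratios of admissible monomials and two further monomials form a basis of the lattice of invariant Laurent monomials. In these coordinates the resolution is given by the implicit function theorem.

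No smaller diagram, weighted blow-up, lifted group action or continued fraction occurs. The quasi-minimality hypothesis on $\Gamma$ in [NW] is not needed. Braun [B] had remarked that the original proof can be extended to remove it.

Several ideas are borrowed. The fan is that of [CPS], subdivided at the vertices of $\Gamma$. Taking closures in a non-complete toric variety is the idea of tropical compactification [T]; see [DB] for toric embeddings of resolutions of quotient singularities. Adding a vertex for each end curve follows [B]. Ratios of admissible monomials appear in [NW, §10], where they are studied using Theorem B. The elementary Lemmas 1 and 3 and the freeness argument correspond to [NW, 3.2, 3.1(1), 5.2], and are proved here.

Beyond basic local algebra and analytic geometry, we use three standard facts.

* A complete intersection is reduced if it is generically reduced, and normal if it is smooth in codimension one. A finite quotient of a normal germ is normal.
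* A fan defines a separated toric variety, whose orbits correspond to its cones [F].
* If a good resolution has a tree of rational curves as exceptional divisor, then $H_1$ of the link is the cokernel of the intersection matrix [M].

## 2. Weights

We treat both theorems at once, using a tree $T$. Its leaves $1,\dots,t$ are called *ends*. Its other vertices are called *inner* and form a set $V$. We define numbers $m_{pq}$ for $p\in V$ and any vertex $q$.

* **Case A.** Put $T=\Delta$ and $m_{pq}=\ell_{pq}$.
* **Case B.** Obtain $T$ from $\Gamma$ by joining a new vertex $j$ to each leaf $w_j$. Put $(m_{pq})_{p,q\in V}=Q^{-1}$ and $m_{pj}=m_{pw_j}$.

In Case B, $d\,m_{pq}$ is the product of the determinants of $Q$ on the components of $\Gamma\setminus[p,q]$ (compare [EN, Lemma 20.2]). Indeed, a permutation contributing to this cofactor has a cycle running along $[p,q]$, and the sign of that cycle cancels the product of the entries $-1$ along the path. So $m_{pq}=\ell_{pq}/d$ whenever $\ell_{pq}$ is defined.

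In both cases the $m_{pq}$ are positive, and for $p,q\in V$,

$$m_{pp}m_{qq'}=m_{qp}m_{pq'}\ \text{ if }p\in[q,q'],\qquad m_{pq}^2<m_{pp}m_{qq}\ \text{ if }p\ne q. \tag{2}$$

The equality holds because both sides are products of the same factors. It shows that $m_{pq}^2/(m_{pp}m_{qq})$ is multiplicative along paths. So the inequality reduces to adjacent $p,q$, where it is the edge determinant condition or follows from positive definiteness.

Put $\rho_p=(m_{p1},\dots,m_{pt})$ for $p\in V$. For an end $j$, let $\rho_j$ be the $j$-th unit vector. For every vertex $q$ and Laurent monomial $z^\alpha$, put

$$\nu_q(z^\alpha)=\rho_q\cdot\alpha .$$

At a node $p$, this is the $p$-weight, divided by $d$ in Case B.

Write $T_{pq}$ for the branch at $p$ containing $q$. Put $n_{pq}=m_{pq}$ if $q$ is inner, and $n_{pq}=0$ if $q$ is an end.

**Lemma 1.** *Let $p\in V$ and $q\neq p$. The vector*

$$\sigma_{pq}=\rho_q-\frac{n_{pq}}{m_{pp}}\,\rho_p$$

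*is nonzero and nonnegative, and vanishes at the ends outside $T_{pq}$. If $q$ is inner, it is positive at all ends in $T_{pq}$.*

*Proof.* This is clear if $q$ is an end. Let $q$ be inner, let $j$ be an end, and let $o$ be the last common vertex of $[p,q]$ and $[p,j]$. Three applications of (2) at $o$ give

$$\frac{m_{pp}m_{qj}}{m_{pq}m_{pj}}=\frac{m_{pp}m_{oo}}{m_{po}^2}.$$

This equals $1$ if $o=p$, that is, if $j\notin T_{pq}$. Otherwise it exceeds $1$. ∎

Since $\nu_p(M_{pc})=m_{pp}$, Lemma 1 gives, for every node $p$,

$$\begin{aligned}
\nu_q(M_{pc})&=n_{pq}&&\text{if }q\notin T_{pc},\\
\nu_q(M_{pc})&>n_{pq}&&\text{if }q=c\text{ or }q\in T_{pc}\cap V,\\
\nu_q(f)&>n_{pq}&&\text{if }q\in V\text{ and }f\text{ is a monomial of }H_{pi}.
\end{aligned}\tag{3}$$

In particular, every monomial in an equation at $p$ has $\nu_q\ge n_{pq}$ for all $q$. (For an end $q$ this is trivial.)

## 3. The equations seen from an edge

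Fix $v\in V$ and a neighbour $u$ of $v$, which may be an end. Put $v^-=u$. For every other $p\in V$, let $p^-$ be its neighbour in the direction of $v$.

For each $p\in V$ choose a neighbour $p^+\ne p^-$, and call the remaining neighbours the *side vertices* of $p$. Let $I$ be the set of all side vertices. The vertices $v$, $u$, the $p^+$ and the side vertices list each vertex of $T$ exactly once. Hence $|I|=t-2$.

By the condition on minors, row operations turn the equations at a node $p$ into

$$M_{pc}=\lambda_cM_{pp^+}+\lambda'_cM_{pp^-}+H_c,\qquad\lambda_c\neq0,$$

one for each side vertex $c$ of $p$. Here $H_c$ is a linear combination of the $H_{pi}$. Put

$$r_c=M_{pc}/M_{pp^+},\qquad r_u=M_{vu}/M_{vv^+}.$$

If $v$ is not a node, then $r_u$ is undefined, and all mention of it below is to be omitted. Dividing by $M_{pp^+}$ gives the equations

$$G_c:=r_c-\lambda_c-\mu_cr_u-R_c=0,\qquad c\in I. \tag{4}$$

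If $p=v$, we take $\mu_c=\lambda'_c$ and $R_c=H_c/M_{pp^+}$. If $p\ne v$, we take $\mu_c=0$ and $R_c=(\lambda'_cM_{pp^-}+H_c)/M_{pp^+}$.

Neither $v$ nor $u$ lies in $T_{pp^+}$. In particular, if $u$ is an end, no denominator involves $z_u$. Also $v\in T_{pp^-}$ when $p\neq v$. So by (3),

$$\text{every monomial of }R_c\text{ has }\ \nu_v>0\ \text{ and }\ \nu_u\ge0. \tag{5}$$

By (3) again, the $v$-leading form of an equation at $p$ is obtained by dropping $H_{pi}$ and, if $p\ne v$, the term in $M_{pp^-}$. Let $X_v\subset\mathbb C^t$ be the scheme defined by these forms. In the torus $(\mathbb C^*)^t$ it is given by $r_c=\lambda_c+\mu_cr_u$ for $c\in I$.

**Lemma 2.**

(a) *We have $\nu_v(r_c)=\nu_u(r_c)=0$ for $c\in I$, and $\nu_v(r_u)=0<\nu_u(r_u)$.*

(b) *If $I$ is ordered by distance from $v$, the matrix $(\nu_{c'}(r_c))_{c,c'\in I}$ is triangular with positive diagonal.*

(c) *For any constants $\mu'_c$, the functions $r_c-\mu'_cr_u$, $c\in I$, have independent differentials at every point of the torus.*

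*Proof.* By (3), $\nu_q(M_{pc}/M_{pp^+})$ is positive for $q=c$ and zero for $q\notin T_{pc}\cup T_{pp^+}$. This gives (a). It also gives (b), because every other side vertex in these two branches is farther from $v$ than $c$ is.

By (a) and (b), the exponent vectors of $r_u$ and the $r_c$ are linearly independent. Hence so are their logarithmic differentials, which gives (c). ∎

## 4. How points of $X$ approach the origin

**Lemma 3.** *Let $v\in V$. At a nonzero point of $X_v$, either no coordinate vanishes, or the vanishing coordinates are exactly those of one branch at $v$.*

*Proof.* For $p\neq v$, say that $z_j$ is *beyond* $p$ if $p\in[v,j]$. We show, working inwards from the ends, that the coordinates beyond $p$ are all zero or all nonzero.

There is nothing to prove at an end or at a vertex of valence 2. At a node $p$, the leading forms say that $M_{pc}=\lambda_cM_{pp^+}$ with $\lambda_c\ne0$. So the monomials of the outward branches vanish together. By induction, each vanishes exactly when all coordinates of its branch do. This proves the claim.

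Now suppose that the coordinates of two branches at $v$ vanish. If $v$ has valence 2, the point is $0$. If $v$ is a node, two of the $M_{vc}$ vanish. By the condition on minors all of them vanish, and again the point is $0$. ∎

For $s>0$ and a vector $\rho$, let $s^\rho$ be the diagonal matrix whose entries are $s$ raised to the entries of $\rho$. For an end $j$ we also allow $0^{\rho_j}$, with $0^0=1$. A Laurent monomial $f$ satisfies

$$f(\xi^{\rho_v}\eta^{\rho_u}\zeta)=\xi^{\nu_v(f)}\eta^{\nu_u(f)}f(\zeta). \tag{6}$$

We omit the index of a sequence from the notation.

**Lemma 4.** *Every sequence in $X\setminus0$ tending to $0$ has a subsequence of the form*

$$z=\xi^{\rho_v}\eta^{\rho_u}\zeta$$

*for a fixed $v\in V$ and a fixed neighbour $u$. Here $\xi>0$ tends to $0$, $\eta\geq0$ has a finite limit, and $\zeta$ converges in the torus. The value $\eta=0$ occurs only if $u$ is an end.*

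*Proof.* For $p\in V$ put $s_p=\max_j|z_j|^{1/m_{pj}}$. Then $s_p\to0$, and $s_p^{-\rho_p}z$ has maximum norm $1$. Pass to a subsequence so that

$$s_p^{-\rho_p}z\longrightarrow\zeta^{(p)}\neq0\qquad\text{for all }p\in V.$$

If a convergent series $F$ has $\nu_p$-order $k$, then $s^{-k}F\circ s^{\rho_p}$ tends to its $p$-leading form as $s\to0$, uniformly on compact sets. Hence $\zeta^{(p)}\in X_p$.

If some $\zeta^{(v)}$ lies in the torus, take $\xi=s_v$, $\eta=1$, and any neighbour $u$.

Otherwise, by Lemma 3, each $\zeta^{(p)}$ vanishes on exactly one branch at $p$. Let $p$ *point to* its neighbour in that branch. Follow the pointers from any inner vertex. Since $T$ is a finite tree, we reach one of two situations.

*An inner vertex $v$ points to an end $u$.* Then only the $u$-coordinate of $s_v^{-\rho_v}z$ tends to $0$. Take $\xi=s_v$ and write that coordinate as $\eta\zeta_u$, with $\eta\ge0$ and $|\zeta_u|=1$. Pass to a subsequence on which $\zeta_u$ converges.

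*Two inner vertices $v,u$ point to each other.* Put $\theta=m_{uv}/m_{vv}$ and $\theta'=m_{uv}/m_{uu}$. By Lemma 1, $\rho_u=\theta\rho_v$ at the ends on $v$'s side of the edge, and $\rho_v=\theta'\rho_u$ at the ends on $u$'s side. Since $\theta\theta'<1$, there are $\xi,\eta>0$ with

$$\xi\eta^{\theta}=s_v,\qquad\xi^{\theta'}\eta=s_u .$$

Then $\zeta=\xi^{-\rho_v}\eta^{-\rho_u}z$ agrees with $s_v^{-\rho_v}z$ on $v$'s side and with $s_u^{-\rho_u}z$ on $u$'s side. So $\zeta$ converges in the torus.

Finally, $s_v^{-\rho_v}z=\eta^{\sigma_{vu}}\zeta$, and the coordinates of this point on $u$'s side tend to $0$. Hence $\eta\to0$. By symmetry, $\xi\to0$. ∎

Let $\Omega\subset\mathbb C^t$ be the set of points with at most one zero coordinate. All the points in Lemma 4 lie in $\Omega$. Therefore $X\setminus0\subset\Omega$ for a small representative of $X$.

## 5. Proof of Theorem A

The argument applies in both cases, so it also proves B(1).

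**Part 1.** Suppose that the Jacobian of (1) has rank less than $t-2$ along a sequence in $X\setminus0$ tending to $0$. Write a subsequence as in Lemma 4, and let $L=\xi^{\rho_v}\eta^{\rho_u}$. By (5), (6) and Lemma 2(a),

$$G_c\circ L\longrightarrow r_c-\lambda_c-\mu_c(\lim\eta)^{\nu_u(r_u)}\,r_u$$

uniformly on compact subsets of the torus. The functions are holomorphic, so their derivatives converge too.

By Lemma 2(c), the $G_c\circ L$ eventually have independent differentials at $\zeta$. By the chain rule, the $G_c$ have independent differentials at $z=L\zeta$. The denominators $M_{pp^+}$ do not vanish at $z$, so the same holds for the equations (1). This is a contradiction.

Thus $X\setminus0$ is smooth of dimension 2. Since there are $t-2$ equations, $X$ has dimension at least 2 at $0$. So $X$ is a two-dimensional complete intersection, smooth outside $0$, and hence normal.

**Part 2.** Every component of $X_v$ has dimension at least 2 and, being weighted homogeneous, contains $0$. Suppose that one lies in $\{z_i=0\}$, and choose an end $j$ in another branch at $v$. Then the component meets $\{z_i=z_j=0\}$ in positive dimension, contrary to Lemma 3.

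So the torus points are dense in $X_v$. At these points $X_v$ is smooth of dimension 2, by Lemma 2(c). Hence $X_v$ is a reduced complete intersection.

It remains to show that the $v$-leading form of any $g$ in the ideal of $X$ vanishes on $X_v$. Let $\zeta\in X_v$ be a torus point. The functions $G_c\circ s^{\rho_v}$ depend holomorphically on a root of $s$, and at $s=0$ they equal $r_c-\lambda_c-\mu_cr_u$. The implicit function theorem gives points $\zeta(s)\to\zeta$ with $s^{\rho_v}\zeta(s)\in X$. If $g$ has $\nu_v$-order $k$, the value of its leading form at $\zeta$ is

$$\lim_{s\to0}s^{-k}g\bigl(s^{\rho_v}\zeta(s)\bigr)=0. \qquad ∎$$

## 6. Proof of Theorem B

We are now in Case B. Choose a polydisc $B$ about $0$ on which the equations converge, so small that $X\setminus0$ is smooth and lies in $\Omega$.

### 6.1. The action is free

Suppose that the class of $a\in Q^{-1}\mathbb Z^V$ fixes a point of $\Omega$. Then $a$ is integral at all leaves of $\Gamma$ except possibly one. Root $\Gamma$ at that leaf.

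If $a$ is integral at $p$ and at the children of $p$, then $(Qa)_p\in\mathbb Z$ makes it integral at the parent of $p$. Working towards the root gives $a\in\mathbb Z^V$. This proves B(2). It follows that $Y$ is a normal surface, smooth outside $0$.

### 6.2. Coordinates attached to an edge

Let $\Lambda$ be the group of $D$-invariant Laurent monomials. By equivariance, all monomials in (4) belong to $\Lambda$.

**Lemma 5.** *In the notation of §3, $\Lambda$ has a basis consisting of the $r_c$, $c\in I$, and two monomials $x,y$. The exponents of $x$ and $y$ in any $f\in\Lambda$ are $\nu_v(f)$ and $\nu_u(f)$. If $v$ is a node, one can take $y=r_u$.*

*Proof.* Write $q\sim p$ for adjacency in $T$. The identity $QQ^{-1}=1$ gives

$$b_p\rho_p=\sum_{q\sim p}\rho_q,\qquad b_pn_{pp}=1+\sum_{q\sim p}n_{pq}\qquad(p\in V). \tag{7}$$

Call a function $a$ on the vertices of $T$ *balanced* if $b_pa_p=\sum_{q\sim p}a_q$ for all $p\in V$. Since $Q$ is invertible, a balanced function is determined by its values at the ends. By (7), $q\mapsto\nu_q(z^\alpha)$ is the balanced function with end values $\alpha$.

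The columns of $Q^{-1}$ generate $D$. So $z^\alpha$ is invariant exactly when all $\nu_q(z^\alpha)$ are integers. This identifies $\Lambda$ with the group of integer-valued balanced functions.

The balancing equation at $p$ expresses $a_{p^+}$ as an integer combination of the values at $p$, at $p^-$, and at the side vertices of $p$. Working outwards from $v$, we see that arbitrary integer values on $\{v,u\}\cup I$ extend uniquely to an integer-valued balanced function. Thus

$$\bigl(\nu_v,\ \nu_u,\ (\nu_c)_{c\in I}\bigr)\colon\Lambda\longrightarrow\mathbb Z^t \tag{8}$$

is an isomorphism. Choose $x,y\in\Lambda$ on which $(\nu_v,\nu_u)$ takes the values $(1,0)$ and $(0,1)$.

Let $p$ be a node and $c$ any neighbour. By (3), the balanced function $q\mapsto\nu_q(M_{pc})$ agrees with $q\mapsto n_{pq}$ at $p$ and at all neighbours of $p$ except $c$. The second identity in (7) therefore gives

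$$\nu_c(M_{pc})=n_{pc}+1.$$

Hence $\nu_c(r_c)=1$ for $c\in I$. If $v$ is a node, then also $\nu_u(r_u)=1$, so we may take $y=r_u$.

By Lemma 2(a) and (b), the images of $x,y,(r_c)$ under (8) form a triangular matrix with diagonal entries $1$. So these monomials form a basis. The assertion about exponents follows from Lemma 2(a). ∎

### 6.3. The ambient toric variety

For each edge $vu$ of $T$, consider the cone spanned by $\rho_v$ and $\rho_u$. We check that these cones and their faces form a fan.

Given two distinct edges, choose $p\in V$ such that the two edges, with $p$ removed, lie in different branches at $p$. By Lemma 1, a common point of the two cones can be written

$$k\rho_p+\sigma=k'\rho_p+\sigma',$$

where $\sigma,\sigma'\geq0$ are supported on the respective branches. A coordinate in the first branch gives $k\le k'$, and one in the second gives $k'\le k$. So $\sigma=\sigma'$, and both are zero. Since every $\sigma_{pq}$ is nonzero and nonnegative, only the generator $\rho_p$ can occur in either expression of the point. Thus the cones meet in the ray of $\rho_p$ if both edges contain $p$, and in $0$ otherwise.

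Let $Z$ be the toric variety of this fan, with character lattice $\Lambda$. It has one boundary divisor $Z_q$ for each vertex $q$ of $T$. Two of these meet only if their vertices are adjacent, and no three meet. By Lemma 5, $Z$ is covered by the charts

$$U_{vu}=\mathbb C^2\times(\mathbb C^*)^{t-2},\qquad\text{with coordinates }x,\ y,\ (r_c)_{c\in I}.$$

In this chart $Z_v=\{x=0\}$ and $Z_u=\{y=0\}$.

The quotient $\mathbb C^t/D$ is the toric variety of the positive orthant, for the same lattice. So there is a toric morphism $\pi\colon Z\to\mathbb C^t/D$. The vectors $\rho_p$, $p\in V$, are interior to the orthant, and the $\rho_j$ span its edges. Therefore $\pi$ maps $\bigcup_{p\in V}Z_p$ to $0$, and maps its complement isomorphically onto $\Omega/D$.

We may thus regard $Y\setminus0$ as a subset of $Z$. Let $\widetilde Y$ be its closure in $\pi^{-1}(B/D)$, and put $E_q=\widetilde Y\cap Z_q$. The fibre of $\widetilde Y\to Y$ over $0$ is $E=\bigcup_{p\in V}E_p$.

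### 6.4. The surface $\widetilde Y$ is a good resolution with graph $\Gamma$

**Properness.** The map $\widetilde Y\to Y$ is an isomorphism over $Y\setminus0$, which is dense in $\widetilde Y$. So it suffices to show that a sequence in $Y\setminus0$ tending to $0$ has a subsequence converging in $Z$. Lift the sequence to $X$ and apply Lemma 4. By (6), the coordinates of the resulting points in $U_{vu}$ are

$$\bigl(\xi\,x(\zeta),\ \eta\,y(\zeta),\ (r_c(\zeta))_{c\in I}\bigr),$$

and these converge.

**Smoothness.** Work in $U_{vu}\cap\pi^{-1}(B/D)$. By (5) and Lemma 5, $R_c=xh_c$, where the series $h_c$ has no negative powers of $x$ or $y$. It converges absolutely where $xy\ne0$, so it is holomorphic on the whole of this open set. The equations (4) become

$$\boxed{\,r_c=\lambda_c+\mu_cy+x\,h_c(x,y,r),\qquad c\in I.\,} \tag{9}$$

Outside $\pi^{-1}(0)$ they define $Y\setminus0$. Where $x=0$, the Jacobian of the $G_c$ with respect to the $r_c$ is the identity matrix. So near any solution with $x=0$, they define a smooth surface with local coordinates $x,y$. The set $xy\neq0$ is dense in this surface, so the surface coincides there with $\widetilde Y$.

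Every point of $E$ has $x=0$ in some chart. Hence $\widetilde Y$ is smooth. Near $E$, the $E_q$ are smooth curves with normal crossings, cut out transversally by the $Z_q$.

**The exceptional curves.** Set $x=0$ in (9). Then $y$ identifies $E_v\cap U_{vu}$ with

$$\{y\in\mathbb C:\ \lambda_c+\mu_cy\neq0\text{ for all }c\in I\}.$$

Since every $\lambda_c$ is nonzero, this is the complement of a finite set, and it contains $y=0$. So $E_v$ meets $E_u$ in exactly one point.

This holds for every neighbour $u$ of $v$, and therefore $E_v\setminus U_{vu}$ is finite. The curve $E_v$ is smooth, and it is compact by properness. Hence $E_v\cong\mathbb P^1$.

**Self-intersections.** Near $E$, the meromorphic function $x$ has divisor $\sum_q\nu_q(x)E_q$. Since $\nu_v(x)=1$, identity (7) gives

$$0=\operatorname{div}(x)\cdot E_v=E_v^2+\sum_{q\sim v}\nu_q(x)=E_v^2+b_v .$$

This proves B(3).

### 6.5. The remaining assertions

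**B(4).** By B(3), the first homology group of the link of $Y$ has order $d$. Since $X$ is normal, $X\setminus0$ is connected. So the covering $X\setminus0\to Y\setminus0$ corresponds to a surjection from this homology group onto $D$. Both groups have order $d$, so the surjection is an isomorphism.

**B(5).** Let $f\ne0$ be a function on $Y$. Choose a series $g$ representing $f$ on $X$ whose $\nu_v$-order $k$ is as large as possible. The maximum exists by Krull's intersection theorem, and the $v$-weight of $f$ is $dk$. By averaging over $D$, we may take $g$ invariant.

The leading form $g_k$ is not in the ideal of $X_v$, for otherwise subtracting a combination of the equations would increase $k$. By §5, $X_v$ is reduced and its torus points are dense. So $g_k(\zeta)\ne0$ at some torus point $\zeta\in X_v$.

In a chart $U_{vu}$ we have

$$g_k=x^kP(y,r),\qquad g=x^k\bigl(P(y,r)+xh\bigr),$$

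with $h$ holomorphic, as in §6.4. By (9), the point $(0,y(\zeta),r(\zeta))$ lies on $E_v$, and $P$ is nonzero there. So $f$ vanishes to order exactly $k$ along $E_v$.

**B(6).** Away from $0$, the image of $X\cap\{z_j=0\}$ is $E_j\setminus E$. By §6.4, $E_j$ meets $E$ in a single point, which lies on $E_{w_j}$. At that point $E_j$ is smooth and transverse to $E$. By properness, the image is an irreducible curve germ with proper transform $E_j$. Finally, $z_j^d$ is invariant because $|D|=d$, and its order along $E_j$ is $\nu_j(z_j^d)=d$. ∎

## 7. An example

The first graph of [NW, Example 12.1] has $d=1$. It has two nodes, joined through a vertex $u$ of weight $-17$. Splice diagram equations are

$$z_1^2+z_2^3+z_3z_4=0,\qquad z_3^2+z_4^5+z_1z_2^4=0 .$$

For the left node $v$ we have $\rho_v=(21,14,30,12)$, and $\rho_u=(3,2,5,2)$. Coordinates as in Lemma 5 are

$$x=\frac{z_1z_4^2}{z_2z_3},\qquad y=\frac{z_3z_4}{z_1^2},\qquad r=\frac{z_2^3}{z_1^2},\qquad r'=\frac{z_4^5}{z_3^2}.$$

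The equations (9) read

$$r=-1-y,\qquad r'=-1-x^{17}y\,(r/r')^7 .$$

Along $xy=0$ they define a smooth surface, on which $E_v=\{x=0\}$ and $E_u=\{y=0\}$ are punctured lines crossing once.
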